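\documentclass[12pt,a4paper]{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cco}{\overline{\mathrm{co}}}

\numberwithin{equation}{section}

\begin{document}

\title[Minimal pairs and reflexivity]
{Minimal pairs of bounded closed convex sets and a characterization of reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper concerns the existence of minimal representatives in the Minkowski--R{\aa}dstr\"om--H\"ormander space. Two pairs $(A,B)$ and $(C,D)$ of nonempty bounded closed convex sets are called equivalent if
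\[\overline{A+D}=\overline{B+C}.\]
Grzybowski and Urba\'nski proved in 1997 that in a reflexive space every pair is equivalent to an inclusion-minimal one, and that this fails in $c_0$. We settle the converse problem: every nonreflexive Banach space contains a pair which is equivalent to no minimal pair. More precisely, a complete bounded symmetric convex subset of a locally convex space is weakly compact if and only if every pair of its nonempty closed convex subsets is equivalent to a minimal pair. As an application, a quasi-complete or metrizable locally convex space has a minimal pair in every equivalence class if and only if it is semi-reflexive.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims: (1) to characterize weak compactness by the existence of minimal pairs of convex sets; and, as an application, (2) to prove the converse of the theorem of Grzybowski and Urba\'nski \cite{gu} that minimal pairs always exist in a reflexive Banach space.

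Throughout, $X$ is a real Hausdorff locally convex space with topological dual $X^*$. We write $\mathscr C(X)$ for the family of nonempty bounded closed convex subsets of $X$, $A\oplus B$ for $\overline{A+B}$, and $\cco(A)$ for the closed convex hull of $A$. The support function of $A$ is $\sigma_A(f)=\sup_{x\in A}f(x)$, $f\in X^*$. For $x\in X$, the evaluation $f\mapsto f(x)$ on $X^*$ is denoted by $\hat x$. A pair always means an element of $\mathscr C(X)\times\mathscr C(X)$; equivalence and minimality are recalled in Definition \ref{def:pair}.

Our results fall into two parts.

{\bf Part I. A characterization of weak compactness} (Theorem \ref{thm:compact}). Let $K\in\mathscr C(X)$ be complete, with $K=-K$. Then $K$ is weakly compact if and only if every pair $(A,B)$ with $A,B\subset K$ is equivalent to a minimal pair.

{\bf Part II. A characterization of reflexivity} (Theorem \ref{thm:lcs} and Corollary \ref{cor:banach}). A Banach space is reflexive if and only if every pair in it is equivalent to a minimal pair. The same holds for all normed spaces and, more generally, for all metrizable locally convex spaces. For quasi-complete locally convex spaces, the property is equivalent to semi-reflexivity.\\

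The subject goes back to H. R{\aa}dstr\"om \cite{rad} and L. H\"ormander \cite{hor}, who embedded semigroups of convex sets into vector spaces. The elements of the resulting Minkowski--R{\aa}dstr\"om--H\"ormander space are formal differences of convex sets. Like a fraction, such a difference can be written in many ways, and one looks for a representation in lowest terms.

\begin{definition}[\cite{psu,gu}]\label{def:pair}
Let $(A,B)$ and $(C,D)$ be pairs.

i) They are {\bf equivalent} if $A\oplus D=B\oplus C$. The equivalence class of $(A,B)$ is denoted by $[A,B]$.

ii) We write $(C,D)\le(A,B)$ if $C\subset A$ and $D\subset B$.

iii) The pair $(A,B)$ is {\bf minimal} if it is a minimal element of $[A,B]$ in this order.
\end{definition}

Minimal pairs came to attention through the quasidifferential calculus of V.F. Demyanov and A.M. Rubinov \cite{dr}, where a directional derivative is described by a pair which is determined only up to equivalence. In 1991, D. Pallaschke, S. Scholtes and R. Urba\'nski \cite{psu} showed that every pair of compact convex sets is equivalent to a minimal one. Scholtes \cite{sch} and J. Grzybowski \cite{grz} proved that equivalent minimal pairs in the plane are translates of each other, and Grzybowski showed that this is false in $\R^3$. Criteria for minimality and methods of reduction were developed, among others, in \cite{pu94,bau,gpu08}. We refer to the monograph \cite{pu} and the survey \cite{gpu09} for the theory, and to \cite{gu20} for unbounded sets.

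For noncompact sets, existence itself is in question. In 1997, Grzybowski and Urba\'nski \cite{gu} proved that every class contains a minimal pair when $X$ is a reflexive locally convex space. They also found a class without a minimal pair in $c_0$, and their example works as well in $c$ and $\ell_\infty$. This left the following problem open.

\begin{problem}\label{prob}
Does every nonreflexive Banach space contain a pair which is equivalent to no minimal pair?
\end{problem}

To our knowledge, no such pair was known in any Banach space without a copy of $c_0$, for instance in $\ell_1$, $L_1[0,1]$ or the James space. Every nonreflexive Banach space does contain a decreasing sequence in $\mathscr C(X)$ with empty intersection, so the usual proof by Zorn's lemma breaks down. This alone proves nothing: for such a sequence $\{C_n\}$, all the pairs $(C_n,C_n)$ are equivalent to the minimal pair $(\{0\},\{0\})$. The difficulty is that \emph{every} member of a class has to be reduced.

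Part II answers Problem \ref{prob} affirmatively. We construct a class whose members $(C,D)$ can be described completely (Theorem \ref{thm:criterion}). Informally, the only requirement on $D$ is that it have infinitely many edges of prescribed lengths and directions, each for a prescribed convex cone of outer normals. All these cones are invariant under addition of one cone $T\subset X^*$, so the requirement survives when $D$ is sliced by a functional from $T$. Hence every functional in $T$ would be constant on a minimal $D$. The failure of weak compactness allows us to take $T$ so large that a two-dimensional projection of such a $D$ would have infinite perimeter.

\section{Preliminaries}

In this section, we translate the problem into the language of support functions and collect the facts from convex analysis and Banach space theory that will be needed.

Let $\mathfrak S$ be the cone of all real-valued sublinear $w^*$-lower semicontinuous functions on $X^*$.

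\begin{theorem}[H\"ormander \cite{hor}]\label{thm:hor}
The mapping $A\mapsto\sigma_A$ is a bijection from $\mathscr C(X)$ onto $\mathfrak S$. For $A,B\in\mathscr C(X)$ and $\lambda\ge0$,
\[\sigma_{A\oplus B}=\sigma_A+\sigma_B,\qquad \sigma_{\lambda A}=\lambda\sigma_A,\qquad A\subset B\Longleftrightarrow\sigma_A\le\sigma_B.\]
\end{theorem}

\begin{definition}
Given a function $h:X^*\to\R$, we call a set $D\in\mathscr C(X)$ {\bf admissible} for $h$ if $\sigma_D+h\in\mathfrak S$.
\end{definition}

\begin{lemma}\label{lem:adm}
The class $[A,B]$ contains a minimal pair if and only if the family of sets admissible for $h=\sigma_A-\sigma_B$ has a minimal element with respect to inclusion.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:hor}, $(C,D)\in[A,B]$ if and only if $\sigma_C=\sigma_D+h$. Thus $(C,D)\mapsto D$ is a bijection from $[A,B]$ onto the family of admissible sets. For $(C,D),(C',D')\in[A,B]$ we have $\sigma_C-\sigma_{C'}=\sigma_D-\sigma_{D'}$. Hence $(C',D')\le(C,D)$ if and only if $D'\subset D$.
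\end{proof}

The next lemma is a standard instance of Lagrange duality.

\begin{lemma}\label{lem:slice}
Let $D\in\mathscr C(X)$, $\tau\in X^*$ and $\gamma<\sigma_D(\tau)$. Then $D'=\{x\in D:\tau(x)\ge\gamma\}$ belongs to $\mathscr C(X)$, and
\begin{equation}\label{eq:slice}
\sigma_{D'}(f)=\inf_{\lambda\ge0}\big(\sigma_D(f+\lambda\tau)-\lambda\gamma\big),\qquad f\in X^*.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $D'\in\mathscr C(X)$. For $x\in D'$ and $\lambda\ge0$ we have $f(x)\le(f+\lambda\tau)(x)-\lambda\gamma$, which gives ``$\le$''. Put $m=\sigma_{D'}(f)$. The convex set $\{(f(x),\tau(x)):x\in D\}\subset\R^2$ does not meet $(m,\infty)\times(\gamma,\infty)$. By separation, there are $a,b\ge0$, not both zero, such that
\[af(x)+b\tau(x)\le am+b\gamma,\qquad x\in D.\]
Since $\gamma<\sigma_D(\tau)$, we have $a>0$. For $\lambda=b/a$ we obtain $\sigma_D(f+\lambda\tau)-\lambda\gamma\le m$.
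\end{proof}

Let $p:X^*\to\R$ be convex. Then $p$ is continuous on every line, and its one-sided directional derivative $p'(f;d)$ is sublinear in $d$. Put
\begin{equation}\label{eq:jump}
j_p(f;d)=p'(f;d)+p'(f;-d)=\inf_{\eps>0}\frac{p(f+\eps d)+p(f-\eps d)-2p(f)}{\eps}.
\end{equation}
This is the jump at $s=0$ of the derivative of $s\mapsto p(f+sd)$, and it is a seminorm in $d$. A subset of $X^*$ is called algebraically open if its intersection with each line is open in that line.

The following lemma is a local version, for a segment, of the classical description of polytope summands by their edges (see \cite[Section 3.2]{schn}, and \cite{bau} for its use in the study of pairs).

\begin{lemma}\label{lem:wall}
Let $p:X^*\to\R$ be convex, and let $U\subset X^*$ be convex and algebraically open. Let $e\in X$ and $\xi\in X^*$ satisfy $\xi(e)=1$. If $j_p(f;\xi)\ge2$ for all $f\in U$ with $f(e)=0$, then $p-|\hat e|$ is convex on $U$.
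\end{lemma}

\begin{proof}
Let $L$ be a line in $X^*$. If $\hat e$ does not change sign on $L\cap U$, then $|\hat e|$ is affine there, and $p-|\hat e|$ is convex on $L\cap U$. Otherwise $L=f+\R d$ with $f\in U$, $f(e)=0$ and $d(e)=1$. The function $s\mapsto p(f+sd)-|s|$ is convex on $(-\infty,0]$ and on $[0,\infty)$, so it suffices to prove that $j_p(f;d)\ge2$.

Put $g=d-\xi$, so that $g(e)=0$. The convex function $s\mapsto p(f+sg)$ is differentiable outside a countable set. Hence there are $s_n\to0$ such that $f_n=f+s_ng$ belongs to $U$ and $j_p(f_n;g)=0$. Since $f_n(e)=0$, for every $\eps>0$ we have
\[
\begin{aligned}
2\le j_p(f_n;\xi)&\le j_p(f_n;d)+j_p(f_n;g)\\
&\le\frac{p(f_n+\eps d)+p(f_n-\eps d)-2p(f_n)}{\eps}.
\end{aligned}
\]
Let $n\to\infty$, using the continuity of $p$ on lines parallel to $g$, and then take the infimum over $\eps$. By \eqref{eq:jump}, $j_p(f;d)\ge2$.
\end{proof}

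Finally, we need a selection theorem of Kadec and Pe{\l}czy\'nski.

\begin{theorem}[{\cite{kp}; see \cite[Th. 1.5.6]{ak}}]\label{thm:kp}
Let $S$ be a bounded subset of a Banach space. If $0$ is not in the norm closure of $S$ and $S$ is not relatively weakly compact, then $S$ contains a basic sequence.
\end{theorem}

\section{Construction and description of an equivalence class}

In this section, we fix a complete set $K\in\mathscr C(X)$ with $K=-K$ which is not weakly compact. We associate with it a function $h$ on $X^*$, determine all sets admissible for $h$, and show that $h$ is a difference of two support functions.

The failure of weak compactness is used only in the first lemma. It is related to Klee's construction \cite{kle} of disjoint bounded closed convex sets which cannot be separated.

\begin{lemma}\label{lem:conf}
There exist $u,v,y_n,z_n\in K$ $(n\in\N)$ and $\xi,\eta,\zeta\in X^*$ with the following properties.

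i) $y_n-z_n\to0$.

ii) The mapping $(\xi,\eta,\zeta):X\to\R^3$ takes the value $(1,0,0)$ at $u$, the value $(0,1,0)$ at $v$, and the value $(0,0,1)$ at every $y_n$ and every $z_n$.

iii) If $x\in X$ is annihilated by every member of the cone
\begin{equation}\label{eq:T}
T=\{\tau\in X^*:\tau(u)=\tau(v)=0,\ \tau(y_n)\le0\le\tau(z_n)\ \text{for all }n\},
\end{equation}
then $\zeta(x)=0$.
\end{lemma}

\begin{proof}
Regard $X$ as a topological vector subspace of a product of Banach spaces. Being complete and convex, $K$ is closed, and hence weakly closed, in the product. The weak topology of the product is the product of the weak topologies, and it induces the weak topology of $X$. If all coordinate projections of $K$ were relatively weakly compact, then $K$ would be weakly compact by Tychonoff's theorem. Thus there are a Banach space $Z$ and a continuous linear mapping $Q:X\to Z$ such that the bounded set $Q(K)$ is not relatively weakly compact.

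Choose $z^{**}\in Z^{**}\setminus Z$ in the $w^*$-closure of $Q(K)$, and $\varphi\in Z^*$ with $z^{**}(\varphi)>1$. The set $S=\{w\in Q(K):\varphi(w)>1\}$ is bounded away from $0$ and has $z^{**}$ in its $w^*$-closure. By Theorem \ref{thm:kp}, it contains a basic sequence. Divide each term of this sequence by its value under $\varphi$. Since $K$ is convex and contains $0$, we obtain $x_n\in K$ such that the vectors $w_n=Qx_n$ form a basic sequence with $\varphi(w_n)=1$.

Let $F$ be the closed linear span of $\{w_n\}$. Extend the coefficient functionals of this basis to $w_n^*\in Z^*$, and put $x_n^*=w_n^*\circ Q$. For $n\ge1$, define
\[u=x_1,\quad v=x_2,\quad y_n=x_{2n+1},\quad z_n=\Big(1-\frac1n\Big)x_{2n+1}+\frac1n x_{2n+2},\]
\[\xi=x_1^*,\qquad\eta=x_2^*,\qquad\zeta=\varphi\circ Q-\xi-\eta.\]
Then ii) is immediate, and i) holds because $K$ is bounded.

The cone $T$ contains $\psi\circ Q$ for every $\psi\in Z^*$ vanishing on $F$. It also contains
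\[x_{2n+2}^*\quad\text{and}\quad(n-1)x_{2n+2}^*-x_{2n+1}^*,\qquad n\ge1.\]
Indeed, these two functionals take at $(y_n,z_n)$ the values $(0,1/n)$ and $(-1,0)$, respectively, and they vanish at $u$, at $v$, and at $y_k,z_k$ for $k\ne n$. Therefore, if $x$ is annihilated by $T$, then $Qx\in F$ and $w_k^*(Qx)=0$ for all $k\ge3$. Hence $Qx=\xi(x)w_1+\eta(x)w_2$. Applying $\varphi$, we get $\zeta(x)=0$.
\end{proof}

We keep the objects of Lemma \ref{lem:conf} fixed. For $f\in X^*$, let
\[\alpha(f)=\sup_nf(y_n),\qquad\beta(f)=\inf_nf(z_n).\]
Both $\alpha$ and $-\beta$ belong to $\mathfrak S$. Since $\beta(f)-\alpha(f)\le f(z_n-y_n)\to0$, we have
\begin{equation}\label{eq:ab}
\beta\le\alpha.
\end{equation}
For $i=1,2,\dots$, put $c_i=2^{-i}$ and $e_i=u+c_i^2v$. Note that $\xi(e_i)=1$. Define
\begin{equation}\label{eq:r}
r_i=\max\Big\{\alpha-\frac98c_i\hat v,\ \frac78c_i\hat v-\beta\Big\},\qquad U_i=\{f\in X^*:r_i(f)<0\}.
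\end{equation}

\begin{lemma}\label{lem:U}
For every $i\ge1$, the following hold.

i) $r_i\in\mathfrak S$, $|r_i|\le2\sigma_K$ and $r_i\ge-\frac18c_i\hat v$.

ii) $U_i$ is convex and algebraically open, and each $f\in U_i$ satisfies
\begin{equation}\label{eq:U}
f(v)>0,\qquad|\alpha(f)-c_if(v)|<\frac18c_if(v).
\end{equation}

iii) $U_i\cap U_k=\emptyset$ for $k\ne i$.

iv) $r_i(f+s\xi)=r_i(f)$ for all $f\in X^*$ and $s\in\R$.

v) $U_i+T\subset U_i$.
\end{lemma}

\begin{proof}
i) The function $r_i$ is the maximum of two members of $\mathfrak S$. Each of $|\alpha|$, $|\beta|$, $|\hat v|$ is at most $\sigma_K$, and $\frac98c_i<1$, so $|r_i|\le2\sigma_K$. A maximum of two numbers is at least their mean, so \eqref{eq:ab} gives
\[r_i\ge\frac12(\alpha-\beta)-\frac18c_i\hat v\ge-\frac18c_i\hat v.\]

ii) The first assertion holds because $r_i$ is real-valued and convex. If $f\in U_i$, then
\[\frac78c_if(v)<\beta(f)\le\alpha(f)<\frac98c_if(v),\]
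and \eqref{eq:U} follows.

iii) For $f\in U_i$, the ratio $\alpha(f)/f(v)$ lies in $(\frac78c_i,\frac98c_i)$. These intervals are pairwise disjoint.

iv) The functional $\xi$ vanishes at $v$ and at all $y_n$ and $z_n$.

v) If $\tau\in T$, then $\alpha(\tau)\le0\le\beta(\tau)$ and $\tau(v)=0$, so $r_i(\tau)\le0$. Thus $r_i(f+\tau)\le r_i(f)+r_i(\tau)<0$ for $f\in U_i$.
\end{proof}

We now define
\begin{equation}\label{eq:h}
h=\sum_{i=1}^\infty h_i,\qquad h_i=\max\{c_ir_i,\,-|\hat e_i|\}.
\end{equation}

\begin{lemma}\label{lem:h}
The series \eqref{eq:h} converges absolutely at each point of $X^*$. Its sum $h$ is positively homogeneous and $w^*$-lower semicontinuous, and $|h|\le2\sigma_K$.
\end{lemma}

\begin{proof}
Outside $U_i$ we have $h_i=c_ir_i$, and on $U_i$ we have $c_ir_i\le h_i\le0$. Hence $|h_i|\le c_i|r_i|\le2c_i\sigma_K$. This gives the convergence and the estimate, and positive homogeneity is clear.

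Since $|\hat e_i|$ is $w^*$-continuous, each $h_i$ is $w^*$-lower semicontinuous. By Lemma \ref{lem:U} i), $h_i+\frac18c_i^2\hat v\ge0$. Thus
\[h+\frac1{24}\hat v=\sum_{i=1}^\infty\Big(h_i+\frac18c_i^2\hat v\Big)\]
is the supremum of its partial sums, each of which is $w^*$-lower semicontinuous. Since $\hat v$ is $w^*$-continuous, $h$ is $w^*$-lower semicontinuous.
\end{proof}

We can now describe all admissible sets.

\begin{theorem}\label{thm:criterion}
For $D\in\mathscr C(X)$ and $p=\sigma_D$, the following are equivalent.

i) $D$ is admissible for $h$.

ii) $j_p(f;\xi)\ge2$ whenever $i\ge1$, $f\in U_i$ and $f(e_i)=0$.

iii) For every $i\ge1$, the function $p-|\hat e_i|$ is convex on $U_i$.
\end{theorem}

\begin{proof}
i) $\Rightarrow$ ii). Let $f\in U_i$ with $f(e_i)=0$. By Lemma \ref{lem:U} iv), the line $f+\R\xi$ is contained in $U_i$, and every $r_k$ is constant on it. For $k\ne i$ this line misses $U_k$, so $h_k=c_kr_k$ is constant on it. Since $r_i(f)<0$, for small $|s|$ we have
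\[h_i(f+s\xi)=\max\{c_ir_i(f),-|s|\}=-|s|.\]
Thus $h(f+s\xi)=h(f)-|s|$ for small $|s|$. As $p+h$ is convex, $s\mapsto p(f+s\xi)-|s|$ is convex near $0$. Hence $j_p(f;\xi)\ge2$.

ii) $\Rightarrow$ iii). Apply Lemma \ref{lem:wall} with $U=U_i$ and $e=e_i$.

iii) $\Rightarrow$ i). By Lemma \ref{lem:h}, $p+h$ is real-valued, positively homogeneous and $w^*$-lower semicontinuous. It remains to prove that it is convex. Fix $m\in\N$ and $\delta>0$, and put
\[g_k=\max\{c_kr_k+\delta,\,-|\hat e_k|\},\qquad q=p+\sum_{k=1}^mg_k.\]
Let $L$ be a line in $X^*$ and let $f\in L$. If $f\notin U_k$, then $c_kr_k+\delta>0$ on a neighborhood of $f$ in $L$, so $g_k=c_kr_k+\delta$ is convex there. There is at most one $k\le m$ with $f\in U_k$. For this $k$, the function
\[p+g_k=\max\{p+c_kr_k+\delta,\ p-|\hat e_k|\}\]
is convex on the open interval $L\cap U_k$, by iii). In either case, $q|_L$ is convex near $f$. A function on a line which is convex near each point is convex, so $q$ is convex on $X^*$. Letting $\delta\to0$ and then $m\to\infty$, we conclude that $p+h$ is convex.
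\end{proof}

It remains to see that there is an admissible set.

\begin{theorem}\label{thm:AB}
There exist $A,B\in\mathscr C(X)$, both contained in $14K$, such that $h=\sigma_A-\sigma_B$.
\end{theorem}

\begin{proof}
Let
\begin{equation}\label{eq:B}
B=\cco\,\{16c_iy_n-8c_i^2v\pm e_i:\ i,n\ge1\}.
\end{equation}
The three summands belong to $8K$, $2K$ and $\frac54K$, respectively, so $B\subset12K$. Moreover,
\[\sigma_B=\sup_i\rho_i,\qquad\text{where}\quad\rho_i=16c_i\alpha-8c_i^2\hat v+|\hat e_i|.\]
We claim that $\sigma_B=\rho_i$ on $U_i$. Let $f\in U_i$ and $k\ne i$. Put $t=f(v)>0$ and $d=|c_i-c_k|$. Then $\max\{c_i,c_k\}\le2d$. Consequently, \eqref{eq:U} gives $|\alpha(f)-c_it|\le dt/4$, and
\[|f(e_k)|-|f(e_i)|\le|c_k^2-c_i^2|\,t\le4d^2t.\]
It follows that
\[
\begin{aligned}
\rho_i(f)-\rho_k(f)&=16(c_i-c_k)\big(\alpha(f)-c_it\big)+8d^2t+|f(e_i)|-|f(e_k)|\\
&\ge-4d^2t+8d^2t-4d^2t=0,
\end{aligned}
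\]
which proves the claim.

Thus $\sigma_B-|\hat e_i|$ agrees on $U_i$ with the convex function $16c_i\alpha-8c_i^2\hat v$. By Theorem \ref{thm:criterion}, $B$ is admissible for $h$. By Theorem \ref{thm:hor}, there is $A\in\mathscr C(X)$ with $\sigma_A=\sigma_B+h$. Finally, $\sigma_A\le12\sigma_K+2\sigma_K$, so $A\subset14K$.
\end{proof}

\section{Minimal pairs and weak compactness}

In this section, we show that the class just constructed has no minimal element, and deduce Part I. Up to and including Theorem \ref{thm:nomin}, the notation is that of Section 3, and ``admissible'' refers to the function $h$ in \eqref{eq:h}.

Cutting by hyperplanes is a familiar way of reducing particular pairs (see \cite{pu94,gpu08}). In our class, one kind of cut applies to every member.

\begin{lemma}\label{lem:cut}
Let $D$ be admissible, $\tau\in T$ and $\gamma<\sigma_D(\tau)$. Then $D'=\{x\in D:\tau(x)\ge\gamma\}$ is admissible.
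\end{lemma}

\begin{proof}
Fix $i\ge1$. By Theorem \ref{thm:criterion}, $q=\sigma_D-|\hat e_i|$ is convex on $U_i$. Since $\tau(e_i)=0$, formula \eqref{eq:slice} yields
\[\sigma_{D'}(f)-|f(e_i)|=\inf_{\lambda\ge0}\big(q(f+\lambda\tau)-\lambda\gamma\big),\qquad f\in U_i.\]
By Lemma \ref{lem:U} v), $f+\lambda\tau\in U_i$ for all $f\in U_i$ and $\lambda\ge0$. Hence the expression under the infimum is a convex function of $(f,\lambda)\in U_i\times[0,\infty)$. Its infimum over $\lambda$ is therefore convex in $f\in U_i$. By Theorem \ref{thm:criterion} again, $D'$ is admissible.
\end{proof}

\begin{lemma}\label{lem:flat}
If $D$ is admissible, then $\zeta$ is not constant on $D$.
\end{lemma}

\begin{proof}
Put $p=\sigma_D$, and suppose that $\zeta$ has the constant value $\kappa$ on $D$. Then
\begin{equation}\label{eq:flat}
p(f+t\zeta)=p(f)+t\kappa,\qquad f\in X^*,\ t\in\R.
\end{equation}
Let $f_i=\eta-c_i^2\xi+c_i\zeta$. By Lemma \ref{lem:conf} ii),
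\[f_i(v)=1,\qquad f_i(e_i)=0,\qquad\alpha(f_i)=\beta(f_i)=c_i.\]
Hence $r_i(f_i)=-c_i/8<0$, that is, $f_i\in U_i$. Theorem \ref{thm:criterion} and \eqref{eq:flat} give
\[j_p(\eta-c_i^2\xi;\xi)=j_p(f_i;\xi)\ge2.\]
In other words, the convex function $\theta:\R\to\R$, $\theta(s)=p(\eta-s\xi)$, satisfies $\theta'_+(c_i^2)-\theta'_-(c_i^2)\ge2$ for all $i$. The points $c_i^2$ are distinct and lie in $(0,1)$. Therefore
\[\theta'_-(1)-\theta'_+(0)\ge2m\qquad\text{for every }m\in\N.\]
This is impossible, since both one-sided derivatives are finite.
\end{proof}

\begin{theorem}\label{thm:nomin}
Let $A,B$ be as in Theorem \ref{thm:AB}. Then $[A,B]$ contains no minimal pair.
\end{theorem}

\begin{proof}
Let $D$ be any admissible set. By Lemma \ref{lem:flat}, there are $x,x'\in D$ with $\zeta(x-x')\ne0$. By Lemma \ref{lem:conf} iii), there is $\tau\in T$ with $\tau(x)\ne\tau(x')$. After interchanging $x$ and $x'$ if necessary, we can choose $\gamma$ with $\tau(x)<\gamma<\tau(x')$. By Lemma \ref{lem:cut}, the set $\{y\in D:\tau(y)\ge\gamma\}$ is admissible, and it does not contain $x$. Thus no admissible set is minimal, and Lemma \ref{lem:adm} completes the proof.
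\end{proof}

For the opposite direction we recall the existence argument of \cite{psu,gu}.

\begin{lemma}\label{lem:exist}
If $A,B\in\mathscr C(X)$ are weakly compact, then $[A,B]$ contains a minimal pair $(C,D)\le(A,B)$.
\end{lemma}

\begin{proof}
Let $\{(C_\iota,D_\iota)\}$ be a nonempty chain in $[A,B]$ below $(A,B)$. By weak compactness, $C=\bigcap_\iota C_\iota$ and $D=\bigcap_\iota D_\iota$ belong to $\mathscr C(X)$. Given $f\in X^*$, put $m=\inf_\iota\sigma_{D_\iota}(f)$. The sets $\{x\in D_\iota:f(x)\ge m\}$ form a chain of nonempty weakly compact sets, so they have a common point. Hence $\sigma_D=\inf_\iota\sigma_{D_\iota}$, and likewise $\sigma_C=\inf_\iota\sigma_{C_\iota}$. Taking infima in $\sigma_A+\sigma_{D_\iota}=\sigma_B+\sigma_{C_\iota}$, we get $(C,D)\in[A,B]$. The assertion now follows from Zorn's lemma.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $X$ be a Hausdorff locally convex space, and let $K\in\mathscr C(X)$ be complete, with $K=-K$. Then $K$ is weakly compact if and only if every pair $(A,B)$ with $A,B\subset K$ is equivalent to a minimal pair.
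\end{theorem}

\begin{proof}
Necessity. Closed convex subsets of a weakly compact set are weakly compact, so Lemma \ref{lem:exist} applies.

Sufficiency. Suppose that $K$ is not weakly compact. By Theorems \ref{thm:AB} and \ref{thm:nomin}, there are $A,B\subset14K$ such that $[A,B]$ contains no minimal pair. Multiplication by $\frac1{14}$ is an order isomorphism from $[A,B]$ onto $[\frac1{14}A,\frac1{14}B]$. Hence $(\frac1{14}A,\frac1{14}B)$ is a pair of subsets of $K$ which is equivalent to no minimal pair.
\end{proof}

\begin{remark}
In Theorem \ref{thm:compact}, the equivalent pairs are allowed to lie anywhere in $X$. They need not be contained in $K$, or even in its closed linear span. The construction is also explicit. If $K$ is the unit ball of $\ell_1$, then in Lemma \ref{lem:conf} one can take $Q$ to be the identity, $\{x_n\}$ the unit vector basis, and $\varphi$ the sum of the coordinates. The class is then given by \eqref{eq:h} and \eqref{eq:B}.
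\end{remark}

\section{Applications to reflexivity}

In this section, we prove Part II. Recall that $X$ is quasi-complete if its bounded closed subsets are complete. It is semi-reflexive if and only if its bounded subsets are relatively weakly compact, and for metrizable spaces semi-reflexivity coincides with reflexivity (see \cite[Chapter IV, Section 5]{sha}).

Incomplete metrizable spaces can be treated by adapting the $c_0$ example of Grzybowski and Urba\'nski \cite{gu}.

\begin{lemma}\label{lem:incomplete}
If $X$ is metrizable and not complete, then some pair in $X$ is equivalent to no minimal pair.
\end{lemma}

\begin{proof}
Let $\widetilde X$ be the completion of $X$, whose dual we identify with $X^*$, and let $\tilde x\in\widetilde X\setminus X$. Take increasing seminorms $q_n$ which define the topology of $\widetilde X$, and $s_n\in X$ with $q_n(s_n-\tilde x)\le2^{-n}$. Put $s_0=0$ and $a_n=s_n-s_{n-1}$. Then $\tilde x=\sum_na_n$, and $\sum_nq_k(a_n)<\infty$ for every $k$. Hence
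\[A=\cco\Big\{\sum_{n\in F}a_n:F\subset\N\ \text{finite}\Big\},\]
with the closure taken in $X$, belongs to $\mathscr C(X)$. The function $\ell=\sigma_A-\sigma_{-A}$ is linear, because
\[\ell(f)=\sum_nf(a_n)^+-\sum_nf(a_n)^-=f(\tilde x),\qquad f\in X^*.\]

Let $(C,D)\in[A,-A]$, so that $\sigma_C=\sigma_D+\ell$. If $D=\{x\}$, then $\sigma_C$ is linear, so $C=\{x'\}$ and $\tilde x=x'-x\in X$, a contradiction. Thus $D$ has two distinct points, and there are $\tau\in X^*$ and $\gamma\in\R$ with $\inf\tau(D)<\gamma<\sigma_D(\tau)$. Put
\[D'=\{x\in D:\tau(x)\ge\gamma\},\qquad C'=\{x\in C:\tau(x)\ge\gamma+\ell(\tau)\}.\]
Lemma \ref{lem:slice} applies to both sets, and the linearity of $\ell$ gives $\sigma_{C'}=\sigma_{D'}+\ell$. Hence $(C',D')\in[A,-A]$. Since $(C',D')\le(C,D)$ and $D'\ne D$, the pair $(C,D)$ is not minimal.
\end{proof}

\begin{theorem}\label{thm:lcs}
Let $X$ be a Hausdorff locally convex space which is quasi-complete or metrizable. The following are equivalent.

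i) $X$ is semi-reflexive.

ii) For every pair $(A,B)$, the class $[A,B]$ contains a minimal pair $(C,D)\le(A,B)$.

iii) Every pair is equivalent to a minimal pair.
\end{theorem}

\begin{proof}
Lemma \ref{lem:exist} gives i) $\Rightarrow$ ii), and ii) $\Rightarrow$ iii) is trivial. Assume iii). If $X$ is metrizable, then it is complete by Lemma \ref{lem:incomplete}. So $X$ is quasi-complete in both cases. For any nonempty bounded set $M\subset X$, the set $K=\cco(M\cup-M)$ is bounded, complete and symmetric. By Theorem \ref{thm:compact}, it is weakly compact. Thus $M$ is relatively weakly compact, and i) follows.
\end{proof}

In particular, we obtain the solution of Problem \ref{prob}.

\begin{corollary}\label{cor:banach}
A Banach space, or more generally a metrizable locally convex space, is reflexive if and only if every pair of its nonempty bounded closed convex subsets is equivalent to a minimal pair.
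\end{corollary}

\begin{remark}
The ``only if'' part of Corollary \ref{cor:banach} is due to Grzybowski and Urba\'nski \cite{gu}. Their counterexample, like Lemma \ref{lem:incomplete}, rests on a difference $\sigma_A-\sigma_B$ which is linear but not $w^*$-continuous. No such difference exists in a Banach space with the Radon--Nikod\'ym property, such as $\ell_1$ or the James space. Indeed, in such a space some $f\in X^*$ strongly exposes $A\oplus B$ (see \cite[Section 5]{ph}). Then $f$ strongly exposes $A$ and $B$ at points $a$ and $b$, which are the Fr\'echet derivatives of $\sigma_A$ and $\sigma_B$ at $f$. If $\sigma_A-\sigma_B$ is linear, it therefore equals $\hat a-\hat b$.
\end{remark}

\begin{remark}
In Theorem \ref{thm:lcs}, semi-reflexivity cannot be replaced by reflexivity: an infinite dimensional Hilbert space with its weak topology is quasi-complete and semi-reflexive, but not reflexive. We do not know whether iii) implies i) for locally convex spaces which are neither quasi-complete nor metrizable. In such a space, Theorem \ref{thm:compact} still shows that iii) forces every complete bounded symmetric convex set to be weakly compact.
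\end{remark}

\end{document}
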